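# The classification of W(gl_r) Airy structures for arbitrary twists, dilaton shifts and zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Mastel classified the higher Airy structures obtained from twisted modules of $\mathcal W(\mathfrak{gl}_r)$ when all cycles of the twist have the same length and the same mode is shifted in each. Borot, Kramer and Schüler gave sufficient conditions for arbitrary twists and expected them to be generically optimal. We give a necessary and sufficient condition for every twist, every dilaton shift and every value of the zero modes: an explicit divisor on an iterated blow-up of the plane must have normal crossings. This proves the expected generic optimality, determines all non-generic cases, and produces new Airy structures.

## 1. Introduction

### 1.1 The problem

Let $\sigma\in S_r$ have cycles of lengths $r_1,\dots,r_d$. Put $K=\mathbb C((x))$ and
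$$L=\bigoplus_\mu\mathbb C((z_\mu)),\qquad \mathcal O=\bigoplus_\mu\mathbb C[[z_\mu]],\qquad \mathfrak m=\bigoplus_\mu z_\mu\mathbb C[[z_\mu]],$$
where $x=z_\mu^{r_\mu}$ in the $\mu$-th summand. An element $f\in L$ has components $f^\mu(z)$. We regard $z_\mu^k$ as an element of $L$ whose other components vanish. A *sheet* $a\in\mu$ is a root $z_a$ of $z^{r_\mu}=x$, and $f_a=f^\mu(z_a)$. There are $r$ sheets.

Write $\epsilon=\hbar^{1/2}$ and fix $q\in\mathbb C^d$. For $k>0$ put
$$J^\mu_k=\epsilon^2\partial_{t^\mu_k},\qquad J^\mu_{-k}=kt^\mu_k,\qquad J_0^\mu=\epsilon q_\mu,\qquad \hat\eta^\mu=\frac1{r_\mu}\sum_{l\in\mathbb Z}J^\mu_lz^{-l}.$$
The $J$'s and $\epsilon$ have degree one. A *dilaton shift* is any $y\in\mathfrak m$. Write $y^\mu=c_\mu z^{s_\mu}+\cdots$ with $c_\mu\ne0$, and put $s_\mu=\infty$ if $y^\mu=0$.

The shifted modes $W_{i,k}$ of $\mathcal W(\mathfrak{gl}_r)$ at self-dual level, in the $\sigma$-twisted module, are given by
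$$\hat P(Y)=\prod_a(Y-y_a-\hat\eta_a)=Y^r+\sum_{i=1}^r(-1)^iY^{r-i}\sum_kW_{i,k}x^{-k}.$$
The product is expanded by Wick's rule, with contraction $\epsilon^2r_\mu^{-2}z_az_b/(z_a-z_b)^2$ between distinct sheets of one cycle. In [BM], $W_{i,k}$ is called $H^i_{k+i-1}$.

We use the completed Weyl algebra $\mathcal D$ of [BCJ]. In each degree it allows infinite sums of derivative monomials with polynomial coefficients.

**Definition.** The triple $(\sigma,y,q)$ is *admissible* if there are $\mathbb C$-linear combinations $H^\mu_k$ ($1\le\mu\le d$, $k\ge1$) of $1$ and the $W_{i,l}$ that form an Airy structure:

- **(A1)** $H^\mu_k=J^\mu_k+(\text{terms of degree}\ge2)$;
- **(A2)** $[H^\mu_k,H^\nu_l]\in\epsilon^2\sum_{\kappa,j}\mathcal D\,H^\kappa_j$.

A combination may be infinite if its mode numbers $l$ are bounded below. In (A1) the $J_0^\mu$ are kept as symbols, so that only positive modes occur in the linear terms, as in [BM].

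### 1.2 Previous results

Call $y$ *nondegenerate* if the $y_a$ have pairwise distinct leading terms (one $y_a$ may be zero). Monomial shifts with distinct $y_a$ are nondegenerate.

Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] treated $r$-cycles, where they found the condition $r\equiv\pm1\pmod s$, and $(r-1)$-cycles. Bouchard and Mastel [BM, Theorem 3.5] treated cycles of equal length with $y^\mu=c_\mu z^s$. Both papers ask for the general classification.

The strongest general result I know is due to Borot, Kramer and Schüler [BKS, Theorem 2.11]. Take $d\ge2$, a nondegenerate monomial shift with $r_1/s_1\ge\dots\ge r_d/s_d$, and $\sum q_\mu=0$. They obtain an Airy structure if
$$r_1\equiv-1\ (\mathrm{mod}\ s_1),\qquad s_\mu=1\ \ (1<\mu<d),\qquad r_d\equiv1\ (\mathrm{mod}\ s_d).\tag{1}$$
They also determine when the constraints can be solved in genus zero. For generic $q$ they find necessary conditions slightly weaker than (1), and they leave open whether (1) is generically optimal.

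Later work varies the problem, by adding $\hbar$-dependent constants to the modes [BBKN] or by allowing fewer equations than variables [BBD]. We do not consider these variants.

### 1.3 The classification

Let $X$ be the smooth surface glued from planes $U_m$, $m\ge0$, with coordinates
$$u=x/Y^m,\qquad v=Y^{m+1}/x,\qquad\text{so that}\qquad Y=uv,\quad x=u^{m+1}v^m.$$
It arises from the $(x,Y)$-plane by repeatedly blowing up the point over the origin on the strict transform of $\{x=0\}$, and deleting that line. It contains a chain $E=E_1\cup E_2\cup\cdots$ of projective lines. In $U_m$ we have $E_{m+1}=\{u=0\}$ and, for $m\ge1$, $E_m=\{v=0\}$. The function $w=Y^m/x$ is a coordinate on $E_m$. The *corner* $E_m\cap E_{m+1}$ is $w=\infty$ on $E_m$ and $w=0$ on $E_{m+1}$.

Let $C_\mu\subset X$ be the lift of the formal branch $(x,Y)=(z^{r_\mu},y^\mu(z))$, and let $C=\sum C_\mu$. Put $\gamma_\mu=r_\mu/s_\mu$, and define
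$$\varphi^q_m(w)=\sum_{\gamma_\nu<m}q_\nu+\sum_{\gamma_\nu=m}q_\nu\frac{w}{w-c_\nu^m},\qquad D_q=\sum_{m\ge1:\ \varphi^q_m\not\equiv0}E_m.\tag{2}$$
We usually write $\varphi_m$ for $\varphi_m^q$.

**Theorem.** *The triple $(\sigma,y,q)$ is admissible if and only if the $y_a$ are pairwise distinct and $C+D_q$ has normal crossings. The operators $H^\mu_k$ are then unique.*

Normal crossings means that every component is smooth, that at most two pass through any point, and that they meet transversally.

For nondegenerate shifts the criterion is numerical. Let $\Sigma_m$ be the set of $\mu$ with $s_\mu\ge2$ and $\lfloor\gamma_\mu\rfloor=m$. Say that $\mu$ has *type $\pm$* if $r_\mu\equiv\pm1\pmod{s_\mu}$. A cycle with $s_\mu=2$ has both types, and $(r_\mu,s_\mu)=(1,\infty)$ has type $+$. Put $\varphi_0=0$.

**Corollary 1.** *Let $y$ be nondegenerate, and let $v_1\le\dots\le v_r$ be the $x$-adic valuations of the $y_a$. The modes $W_{i,k}$ with $k>-(v_1+\dots+v_{i-1})$ form an Airy structure, after taking linear combinations, if and only if each nonempty $\Sigma_m$ satisfies one of the following:*

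1. *it consists of one cycle, of type $+$, and $\varphi_m\equiv0$;*
2. *it consists of one cycle, of type $-$, and $\varphi_{m+1}\equiv0$;*
3. *it consists of two cycles, one of each type, and $\varphi_m\equiv\varphi_{m+1}\equiv0$.*

**Corollary 2 (generic optimality of [BKS]).** *Let $d\ge2$, let $y$ be nondegenerate with $\gamma_1\ge\dots\ge\gamma_d$, and let $\sum q_\mu=0$. If $q_1+\dots+q_\mu\neq0$ for all $\mu<d$, then (1) is necessary and sufficient for admissibility.*

Here are three further consequences.

**New Airy structures.** For $m,s\ge2$, a single cycle of length $ms$ with $y=z^s+z^{s+1}$ and $q=0$ is admissible, since $u=(1+z)^{-m}$ is a local parameter on $C$. These shifts violate the coprimality condition in [BBCCN] and [BBCKS, Definition 2.5].

**Nonlinear conditions on the zero modes.** Take $(r_\mu,s_\mu)=(2,1),(3,2),(1,1)$ and $\sum q_\mu=0$. Admissibility is equivalent to $q_1q_3=0$. The genus-$\frac12$ equations are linear in $q$, so they cannot detect this obstruction.

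**The case of [BM].** Take $d\ge2$ cycles of length $\rho$, with $y^\mu=c_\mu z^s$ and distinct $y_a$. Admissibility means either $s=1$ with $q$ arbitrary, or $s=d=2$ with $\rho$ odd and $q_1+q_2=0$. In particular, the condition $\sum q_\mu=0$ in [BM, Theorem 3.5] is not necessary when $s=1$.

### 1.4 Results used

We use two published theorems.

**(KS)** ([KS, Theorem 2.4.2]; see [BCJ] for this setting.) Suppose a family satisfies (A1) and (A2) and is *bounded*, meaning that in each degree each derivative monomial occurs in only finitely many members. Then it annihilates a unique $Z=\exp(F/\epsilon^2)$, where $F|_{t=0}=0$ and $F$ is a series in $(\epsilon,t)$ whose homogeneous components are polynomials of degree $\ge3$.

**(W)** ([BBCCN, Theorem 3.16].) For a partition $\lambda$ of $r$, put $\lambda(i)=\min\{j:\lambda_1+\dots+\lambda_j\ge i\}$ and $I_\lambda=\{(i,k):k>-\lambda(i)\}$. For $\alpha,\beta\in I_\lambda$ one has $[W_\alpha,W_\beta]=\epsilon^2\sum_{\gamma\in I_\lambda}g_{\alpha\beta}^\gamma W_\gamma$, with coefficients in the mode algebra.

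The use of a symplectic surface follows the viewpoint of [KS]. A link between $r\equiv\pm1\pmod s$ and symplectic transformations appears in the appendix of [BBCKS], and our product construction is related to their vertical globalisation. Formula (3) below is an operator form of the recursion of [BKS]. Steps 1–4 of Section 6 extend low-order computations of [BBCCN] and [BKS] to arbitrary shifts.

## 2. The normal form

Put $P(Y)=\prod_a(Y-y_a)$. For $f\in L$ put
$$S_f(Y)=\sum_a\frac{f_a}{Y-y_a}.$$

**Lemma 3.** *Condition (A1) can be met if and only if the $y_a$ are distinct. In that case necessarily $H^\mu_k=r_\mu[z^{-k}]\hat\xi^\mu$, where*
$$\hat\xi_a=-\frac{\hat P(y_a)}{P'(y_a)}=\hat\eta_a\prod_{b\ne a}\Big(1-\frac{\hat\eta_b}{y_a-y_b}\Big),\qquad \frac{\hat P}{P}=1-S_{\hat\xi}.\tag{3}$$

*Proof.* A combination with no term of degree zero has the form $\ell(\hat P-P)$, for a continuous linear functional $\ell$ on $K[Y]_{<r}$. Its linear term is $-\ell(PS_{\hat\eta})$. So (A1) says that $-\ell(PS_f)=r_\mu[z^{-k}]f^\mu$ for all $f\in L$.

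The map $f\mapsto PS_f$ from $L$ to $K[Y]_{<r}$ is $K$-linear. A nonzero kernel would contain an element with a pole, contradicting (A1). The map is bijective exactly when the $y_a$ are distinct, and its inverse is then $p\mapsto p(y)/P'(y)$. This determines $\ell$. ∎

From now on the $y_a$ are distinct. Give $J^\mu_k$ weight $k/r_\mu$. The monomials of $W_{i,k}$ have weight at least $k$, and those of $H^\mu_k$ have weight at least $k/r_\mu-\text{const}$. Hence the family $H$ is bounded.

For $Z$ of the form in (KS), put $\xi_Z=Z^{-1}(\hat\xi Z)$. This is a series in $(\epsilon,t)$ with coefficients in $L$. Statements about poles of such series are always meant coefficientwise.

**Lemma 4.** *Admissibility is equivalent to the existence of $Z$ with $\xi_Z\in\mathcal O$.*

*Proof.* The condition $\xi_Z\in\mathcal O$ says that all $H^\mu_kZ=0$, so one direction is (KS).

Conversely, let $T=\epsilon^{-2}[H^\mu_k,H^\nu_l]\in\mathcal D$. In each normally ordered monomial of lowest degree that contains a derivative, replace a rightmost $J^\kappa_j$, $j>0$, by $H^\kappa_j-(H^\kappa_j-J^\kappa_j)$. The second term raises the degree. Iterating gives $T=\sum g^\kappa_jH^\kappa_j+T_0$, where $T_0$ contains no derivatives. The sums converge by boundedness. Since $TZ=0$, we get $T_0=0$. ∎

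## 3. Poles on the surface

The branch $C_\mu$ meets $E$ in one point $o_\mu$. If $\gamma_\mu=m\ge1$ is an integer, this is the point $w=c_\mu^m$ of $E_m$. Otherwise it is the origin of $U_m$ with $m=\lfloor\gamma_\mu\rfloor$. In both cases, on $C_\mu$,
$$\operatorname{ord}_zu=r_\mu-ms_\mu,\qquad \operatorname{ord}_zv=(m+1)s_\mu-r_\mu.\tag{4}$$

We view elements of $K(Y)$ as meromorphic functions in the formal neighbourhood of each point of $E$. The order along $E_m$ is the monomial valuation with $x\mapsto m$ and $Y\mapsto1$. The form $\varpi=dY\wedge dx/x=dv\wedge du$ has no zeros or poles on $X$.

For $f\in\mathcal O$ define $e(f)\in\mathbb C^d$ by $e_\nu(f)=r_\nu f^\nu(0)$. Let $\bar q\in\mathcal O$ have constant components $q_\nu/r_\nu$, so that $e(\bar q)=q$.

**Lemma 5.**

(a) *For $f\in\mathcal O$, the function $S_f$ has at most simple poles. They lie along $E$ and along the $C_\nu$ with $f^\nu\neq0$. Moreover $(YS_f)|_{E_m}=\varphi_m^{e(f)}$.*

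(b) *If $C_\nu$ is smooth, then $1/S_{z_\nu}$ is a local equation of $C_\nu$.*

(c) *Let $f\in L$. If $S_f$ has at most simple poles, along a normal crossings divisor, then $f\in\mathcal O$.*

*Proof.* (a) Extend the valuation of $E_m$ to Puiseux series in $x$. For $b\in\nu$, the function $Y/(Y-y_b)$ has valuation $\ge0$. It reduces to $1$ if $\gamma_\nu<m$ and to $0$ if $\gamma_\nu>m$. If $\gamma_\nu=m$, it reduces to $Y/(Y-c_\nu\zeta x^{1/m})$, with each $m$-th root of unity $\zeta$ occurring equally often. The average over $\zeta$ is $w/(w-c_\nu^m)$. Finally, $f_b$ reduces to $f^\nu(0)$.

(b), (c) The Poincaré residue of $S_f\varpi$ along $C_\nu$ is $r_\nu f^\nu\,dz/z$. If $g$ is a local equation of the smooth branch $C_\nu$, the residue of $\varpi/g$ is a unit times $dz$. Hence $(gS_f)|_{C_\nu}$ is a unit times $f^\nu/z$. In (b), the function $gS_{z_\nu}$ is regular by (a), and is therefore a unit. In (c), the restriction of $gS_f$ has at most a simple pole, so $f^\nu$ is regular. ∎

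By (a), $D_q$ is the part of the polar divisor of $S_{\bar q}$ that lies in $E$. Replacing $y$ by $y+cx$ does not change (3), and $Y\mapsto Y+cx$ lifts to an automorphism of $X$ preserving each $E_m$. So in Sections 4–6 **we assume $\gamma_\mu\ge1$ for all $\mu$**. Then $Y$ is a reduced local equation of $E$ at every $o_\mu$.

## 4. Sufficiency

Assume that $C+D_q$ has normal crossings. Suppose first that $\sum q_\mu=0$, so that $D_q$ is finite.

### 4.1 One connected component

Let $\Gamma$ be a connected component of $C+D_q$ containing a branch, and let $M$ be its set of branches. Put $\delta_m=1$ if $E_m\subset\Gamma$, and $\delta_m=0$ otherwise. There are two cases:

- $\Gamma$ contains no $E_m$, and $M$ consists of all branches through one point.
- $\Gamma$ contains a maximal chain $E_{m_1},\dots,E_{m_2}$ of $D_q$, and $M=\{\nu:m_1-1<\gamma_\nu<m_2+1\}$.

In both cases $\sum_{\nu\in M}q_\nu=0$. For a chain, this sum is $\varphi_{m_2+1}(0)-\varphi_{m_1-1}(\infty)$. For a corner it is $\varphi_{m+1}(0)-\varphi_m(\infty)$. For any other point of $E_m$, it vanishes because $\varphi_m$ has no pole there.

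Form $r_M,P_M,L_M,\mathcal O_M$ from the cycles in $M$ alone, and put $V=\{f\in\mathcal O_M:\sum e_\nu(f)=0\}$. For $f\in L_M$ we claim that
$$f\in V\iff\operatorname{ord}_{E_m}S_f\ge-\delta_m\ \text{ for all }m\geq1.\tag{5}$$
The forward implication follows from Lemma 5(a), formula (2) and the description of $M$. Conversely, Lemma 5(c) gives $f\in\mathcal O_M$, and Lemma 5(a) for large $m$ gives $\sum e_\nu(f)=0$.

Put $N_m=\operatorname{ord}_{E_m}P_M=\sum_{\nu\in M}\min(r_\nu,ms_\nu)$ and $n_m=N_m-\delta_m$, with $N_0=\delta_0=0$. By (4),
$$2n_m-n_{m-1}-n_{m+1}=\sum_{\nu\in M}C_\nu\cdot E_m+\delta_{m-1}+\delta_{m+1}-2\delta_m.$$
We claim this is nonnegative. That is clear if $\delta_m=0$. If $\delta_m=1$, the nonzero form $\varphi_m\,dw/w$ has only simple poles, so it has at least two. Each lies on another component of $\Gamma$. Indeed, a pole away from the corners is some $o_\nu$, and at a corner containing no branch the two adjacent functions $\varphi$ take the same value. This proves the claim.

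Thus $(n_m)$ is concave, starts at $0$, and is eventually $r_M$. Its increments are the column lengths of a partition $\lambda$ of $r_M$, and
$$\min_{m\ge0}\,(mj+r_M-n_m)=\lambda_1+\dots+\lambda_j\qquad(j\ge0).$$
For $1\le i\le r_M$ and $j\in\mathbb Z$, it follows that $x^jY^{r_M-i}$ has order $\ge n_m$ along every $E_m$ exactly when $j\ge\lambda(i)$.

By (5), the space $\{P_MS_f:f\in V\}$ is therefore the common kernel of the coefficient functionals indexed by $I_\lambda$. These functionals also kill $P_M$, because $N_m\ge n_m$. Hence, for the cycles in $M$, the linear combinations of the $W_\alpha$ with $\alpha\in I_\lambda$ are exactly the linear combinations of the $H^\mu_k$ and of
$$\sum_{\nu\in M} e_\nu(\hat\xi)=W_{1,0}=\epsilon\sum_{\nu\in M}q_\nu=0.$$

Now (W) gives (A2). The sums involved converge, since $g^\gamma_{\alpha\beta}$ may be taken of weight at least $k_\alpha+k_\beta-k_\gamma$, and $W_{i,k}$ involves only those $H^\mu_l$ with $l/r_\mu\ge k$. By (KS) we obtain a solution $Z_M$, with $\xi_M:=\xi_{Z_M}\in V$.

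### 4.2 Several components

Put $Z=\prod_MZ_M$. The factors of $\hat P=\prod_M\hat P_M$ act on disjoint sets of variables, so
$$1-S_{\xi_Z}=\prod_M(1-S_{\xi_M}).\tag{6}$$
By (5), each factor has poles only along its own component of $C+D_q$. For $\mu\in M$ it follows that
$$\xi_Z^\mu=\xi_M^\mu\prod_{M'\ne M}(1-S_{\xi_{M'}})\big|_{C_\mu}$$
is regular. Lemma 4 gives admissibility.

### 4.3 The case $\sum q_\mu\ne0$

Add a cycle $0$ with $r_0=r+1$, $y^0=z/\tau$ and $q_0=-\sum q_\mu$. The old branches meet only $E_1,\dots,E_r$, where the $\varphi_m$ are unchanged. The new branch crosses $E_{r+1}$ transversally, away from the corners. So the enlarged system has a solution for every $\tau\ne0$.

Every factor $1/(y_a-y_b)$ in (3) that involves a new sheet has coefficients in $\tau\mathbb C[\tau]$, and its valuation is independent of $\tau$. By (A1), the equations compute $F$ degree by degree through finite sums, so the coefficients of $F$ are polynomials in $\tau$. The equations therefore remain true at $\tau=0$. There $\hat\xi^0=\hat\eta^0$, and the other $\hat\xi^\mu$ are the original operators. Hence $F|_{\tau=0}$ is independent of $t^0$ and solves the original system. ∎

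The constant $1$ allowed in the Definition is never needed. Indeed, $1-Y^r/P$ has no pole along $E$, so it equals $S_f$ with $f\in\mathcal O$ by Lemma 5(c). The functionals of Lemma 3 therefore kill $P-Y^r$.

## 5. Classical solutions and their obstruction

For a series $G$ of the same form as $F$, put
$$\eta^\mu=\frac1{r_\mu}\Big(\epsilon q_\mu+\sum_{k>0}kt^\mu_kz^k+\sum_{k>0}\frac{\partial G}{\partial t^\mu_k}z^{-k}\Big).$$
Define $\xi$ by the product in (3), without hats or contractions. Then
$$1-S_\xi=\prod_\nu\rho_\nu,\qquad \rho_\nu=\prod_{b\in\nu}\Big(1-\frac{\eta_b}{Y-y_b}\Big).$$
Call $G$ a *classical solution modulo $\epsilon^n$* if $\xi\in\mathcal O$ modulo $\epsilon^n$.

**Lemma 6.** *If $(\sigma,y,q)$ is admissible, its free energy $F$ is a classical solution modulo $\epsilon^2$. If $(\sigma,y,0)$ is also admissible, there is a classical solution modulo $\epsilon^3$ that agrees with $F$ modulo $\epsilon^2$.*

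*Proof.* For $G=F$ we have $\xi_Z=\xi+\epsilon^2\Delta+O(\epsilon^3)$. Here $\Delta$ collects the terms with one contraction or one second derivative, and depends only on $F_0=F|_{\epsilon=0}$. This proves the first claim.

The equations modulo $\epsilon$ determine $F_0$, so it does not depend on $q$. By uniqueness, the solution for $q=0$ is even in $\epsilon$, say $F_0+\epsilon^2F_2^\circ+\cdots$. Subtracting its equation of order $\epsilon^2$ cancels $\Delta$. Hence $G=F-\epsilon^2F_2^\circ$ works. ∎

For $f\in\mathfrak m$ define
$$(A_f)_a=f_a-\sum_{b\ne a}\frac{(f_a-f_b)\xi_b}{y_a-y_b},\qquad (B_f)_a=\sum_{b\ne a}\frac{(f_a-f_b)\xi_b}{(y_a-y_b)^2}.$$
Write $\operatorname{Res}$ for the sum of the residues at the $d$ points $z_\mu=0$.

**Lemma 7.** *For a classical solution modulo $\epsilon^n$ and all $f,g\in\mathfrak m$,*
$$\Omega(f,g):=\operatorname{Res}\big[A_f\,dA_g+\xi\,(B_f\,dg-B_g\,df)\big]\equiv0\pmod{\epsilon^n}.$$

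*Proof.* Put $(\nabla_f)_b=\sum_af_a\,\partial\xi_a/\partial\eta_b$. Differentiating $[x^0]\sum_af_a\xi_a=0$ with respect to $t^\mu_k$ gives
$$k[z^{-k}]\nabla_f^\mu+\sum_{\nu,l}\frac{\partial^2G}{\partial t^\mu_k\partial t^\nu_l}\,[z^l]\nabla^\nu_f=0.$$
Symmetry of the Hessian gives $\operatorname{Res}\nabla_f\,d\nabla_g=0$. It therefore suffices to prove, with $'=d/dx$,
$$\sum_b(\nabla_f\nabla_g')_b=\sum_a\big(A_fA_g'+\xi B_fg'+f(\xi B_g)'\big)_a.\tag{7}$$

Both sides are polynomials in the $1/(y_a-y_b)$ and in $y_a,\eta_a,f_a,g_a$ and their derivatives. We may thus take these quantities generic. Put $R=S_\xi-1$. Its zeros are $Y_b=y_b+\eta_b$. Since $\partial\xi_a/\partial\eta_b=\xi_a/(Y_b-y_a)$, we have $(\nabla_f)_b=S_{f\xi}(Y_b)$.

Write $\{U,V\}=U'\partial_YV-V'\partial_YU$. As $Y_b'=-(R'/\partial_YR)(Y_b)$, the left side of (7) is the sum of the residues at the $Y_b$ of
$$S_{f\xi}\,\{S_{g\xi},R\}\,dY/R.$$
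This form has no residue at infinity.

Near $Y=y_a$, use the variable $\delta=Y-y_a$, which leaves the bracket unchanged. Dropping the index $a$, we have
$$R=\xi/\delta+O(1),\qquad S_{f\xi}=fR+U,\qquad S_{g\xi}=gR+V,$$
where $U=A_f+B_f\delta+\cdots$ and $V=A_g+B_g\delta+\cdots$. The form becomes
$$\Big[fg'RR_\delta+f(V'R_\delta-V_\delta R')+Ug'R_\delta+\frac UR(V'R_\delta-V_\delta R')\Big]d\delta.$$
The four terms have residues $0$, $-f(\xi B_g)'$, $-\xi B_fg'$ and $-A_fA_g'$. The residue theorem gives (7). ∎

The degree-one part of $\xi$ is $\epsilon\bar q+\sum kt^\mu_kz_\mu^k/r_\mu$. So for $n\ge2$, the degree-one part of Lemma 7 says that
$$\Lambda(f,g;h):=\operatorname{Res}\sum_{b\ne a}\frac{h_b}{y_a-y_b}\big[(f_a-f_b)\,dg_a-(g_a-g_b)\,df_a\big]=0\tag{8}$$
for $h\in\mathfrak m$ and for $h=\bar q$. On each branch, $a$ denotes the sheet $z_a=z$.

## 6. Necessity

Assume that $(\sigma,y,q)$ is admissible. We shall use the elementary identity
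$$\sum_{\omega^n=1,\ \omega\ne1}\frac{\omega^l}{1-\omega}=l-\frac{n+1}2\qquad(1\le l\le n).\tag{9}$$

### Step 1. Every branch is smooth

This is clear if $r_\mu=1$. Otherwise, let $\beta$ be the largest order of $y^\mu(z)-y^\mu(\zeta z)$ over the $r_\mu$-th roots of unity $\zeta\ne1$. Let $c_*$ be the coefficient of $z^\beta$ in $y^\mu$. Let $n$ be the gcd of $r_\mu$ and the exponents below $\beta$ that occur in $y^\mu$. Then $n\ge2$ and $\gcd(n,\beta)=1$. The order $\beta$ is attained exactly for $\zeta^n=1$, $\zeta\ne1$.

For $0\le k<\beta$, define $\langle k\rangle\in\{1,\dots,\beta\}$ by $n\langle k\rangle\equiv-k\pmod\beta$. Apply (9) with $\omega=\zeta^\beta$ and $l=(k+n\langle k\rangle)/\beta$. For $i,j\ge1$ and $k\ge0$ with $i+j+k=\beta$, this gives
$$\begin{aligned}\Lambda(z_\mu^i,z_\mu^j;z_\mu^k)&=\frac1{c_*}\sum_{\zeta^n=1,\ \zeta\neq1}\frac{\zeta^k\,[\,j(1-\zeta^i)-i(1-\zeta^j)]}{1-\zeta^\beta}\\&=\frac n{\beta c_*}\Big[j\big(\langle k\rangle-\langle k+i\rangle\big)-i\big(\langle k\rangle-\langle k+j\rangle\big)\Big].\end{aligned}\tag{10}$$

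If $\beta\ge3$, take $(i,j,k)=(1,\beta-2,1)$. Then (8) gives
$$(\beta-2)(\langle1\rangle-\langle2\rangle)=2\langle1\rangle-\beta.$$
The left side has absolute value at least $\beta-2$, and the right side at most $\beta-2$. Hence $\langle1\rangle\in\{1,\beta-1\}$, that is, $n\equiv\pm1\pmod\beta$. This congruence is automatic for $\beta\le2$. There are two possibilities.

- **(I)** $s_\mu=\beta$. Then $r_\mu=n\equiv\pm1\pmod{s_\mu}$, and one of the orders in (4) equals $1$.
- **(II)** $s_\mu<\beta$. Then $2\le n\le s_\mu<\beta$ forces $n=s_\mu=\beta-1$. So $r_\mu=ms_\mu$ for an integer $m$, and $u=z^{r_\mu}/(y^\mu)^m$ has nonzero derivative at $z=0$.

In both cases $C_\mu$ is smooth. In case (II) it is tangent to $E_m$, away from the corners.

### Step 2. $C$ has normal crossings

Work modulo $\epsilon$. When $t^\nu=0$, the series $\eta^\nu$ contains only negative powers of $z$. Its lowest-degree term is also that of $\xi^\nu$, which is regular. Hence $\eta^\nu=0$. It follows that:

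(∗) For every $\nu$, no monomial of the solution has degree exactly one in the variables $t^\nu$.

Specialise the $t$'s so that the part of $\eta^\nu$ with positive powers of $z$ is $\tau_\nu z$, where $\tau_\nu^2=0$. By (∗), a monomial of $F_0$ that survives in $\partial F_0/\partial t_k^\nu$ is quadratic in $t^\nu$ and contains no other variable. There is no such monomial, since $F_0$ starts in degree three. Thus $\eta^\nu=\tau_\nu z$, and
$$\xi^\mu=\tau_\mu z\prod_{\nu\ne\mu}\big(1-\tau_\nu S_{z_\nu}|_{C_\mu}\big).\tag{11}$$
By Lemma 5(b), one coefficient of (11) has order $1-\sum_{\nu\ne\mu}C_\mu\cdot C_\nu$. This must be nonnegative, so $C$ has normal crossings.

By Section 4, $(\sigma,y,0)$ is admissible. Lemma 6 now gives a classical solution $G$ for $q$ modulo $\epsilon^3$.

### Step 3. The zero modes cancel at each node

Suppose $C_\mu$ meets $C_\nu$. Let $R$ be the constant term in $x$ of $\sum_{a\in\mu,b\in\nu}z_az_b/(y_a-y_b)$. By Lemma 5(b),
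$$R=r_\mu\operatorname{Res}_{C_\mu}S_{z_\nu}dz=-r_\nu\operatorname{Res}_{C_\nu}S_{z_\mu}dz\ne0.$$
Since $\Lambda(z_\mu,z_\nu;\bar q)=R(q_\mu+q_\nu)/(r_\mu r_\nu)$, we get $q_\mu+q_\nu=0$.

Write $q=q'+q''$, where $q''$ is the restriction of $q$ to the branches through nodes of $C$. Then $\varphi^{q''}_m\equiv0$ and $\varphi_m^{q'}=\varphi_m$ for all $m$. So $q''$ is admissible by Section 4.

The equation of order $\epsilon$ is linear in $(q,[\epsilon^1]G)$. Subtracting the order-$\epsilon$ part of the solution for $q''$ therefore gives a classical solution $G'$ for $q'$ modulo $\epsilon^2$. Formula (6) for $q''$ also shows:

- **(P1)** At $\epsilon=0$, if $C_\nu$ meets no other branch, then $\prod_{\kappa\ne\nu}\rho_\kappa$ is regular at $o_\nu$.
- **(P2)** The functions $(YS_\xi)|_{E_m}$ vanish at $\epsilon=0$. Modulo $\epsilon^2$ they are the same for $G$ and $G'$.

Property (∗) holds for $G'$ modulo $\epsilon^2$. If $q'_\nu=0$, the argument of Step 2 applies. Otherwise $C_\nu$ meets no other branch. At $t^\nu=0$ we then have $\eta^\nu=O(\epsilon)$ and $\xi^\nu=\eta^\nu\prod_{\kappa\ne\nu}\rho_\kappa|_{\epsilon=0}$. By (P1) the product is regular on $C_\nu$, and it is invertible because its degree-zero term is $1$. So $\eta^\nu$ has no polar part, which is (∗).

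Now specialise the positive part of $\eta^\nu$ to $\tau_\nu h^\nu$, with $h^\nu$ a monomial and $\tau_\nu^2=0$. By (∗), the solution $G'$ gives
$$\eta^\nu=\epsilon q'_\nu/r_\nu+\tau_\nu h^\nu+\epsilon\tau_\nu\theta^\nu,\qquad\theta^\nu\in z^{-1}\mathbb C[z^{-1}].\tag{12}$$
In particular, $\rho_\nu$ depends only on $\epsilon$ and $\tau_\nu$.

### Step 4. Linear conditions

Let $\Phi_\mu=\sum_{\nu\ne\mu}(q'_\nu/r_\nu)\sum_{b\in\nu}(Y-y_b)^{-1}$. The function $Y\Phi_\mu$ is regular at $o_\mu$. Call its value there $\chi_\mu$, so that
$$\Phi_\mu|_{C_\mu}=\chi_\mu c_\mu^{-1}z^{-s_\mu}+\cdots.$$
If $q'_\mu=0$, then $\varphi_m(o_\mu)=\chi_\mu$ for each $E_m$ through $o_\mu$. If $o_\mu=E_m\cap E_{m+1}$, then in general $\varphi_m(o_\mu)=\chi_\mu$ and $\varphi_{m+1}(o_\mu)=\chi_\mu+q'_\mu$.

Equation (8) for $G'$ reads
$$\frac{q'_\mu}{r_\mu}\Lambda(z_\mu^i,z_\mu^j;z_\mu^0)+(j-i)\,[z^{-i-j}]\Phi_\mu|_{C_\mu}=0.$$
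By (10), $\Lambda(z_\mu,z_\mu^{\beta-1};z_\mu^0)$ equals $n(\beta-2)/c_*$ if $n\equiv-1\pmod\beta$, and equals $0$ if $n\equiv1\pmod\beta$. We conclude as follows.

- In case (II), the pair $(i,j)=(1,s_\mu)$ gives $q'_\mu=0$. If $s_\mu\ge3$, the pair $(1,s_\mu-1)$ then gives $\chi_\mu=0$.
- In case (I) with $s_\mu\ge3$, use $(1,s_\mu-1)$. If $r_\mu\equiv1$, then $C_\mu$ is tangent to $E_m$ and $\chi_\mu=0$. If $r_\mu\equiv-1$, then $C_\mu$ is tangent to $E_{m+1}$ and $\chi_\mu+q'_\mu=0$.

Call $\kappa$ a *source* if $s_\kappa=1$ and $q'_\kappa\ne0$. By (2) and the first conclusion, $\varphi_m$ is constant unless $E_m$ meets a source.

### Step 5. A quadratic condition

Suppose that all branches through the corner $o=E_m\cap E_{m+1}$ have $s=2$, and hence length $2m+1$. Call them $\mu$ and, if present, $\nu$. Using $G$, write $e_\kappa=e_\kappa(\xi)$ and $e_<=\sum_{\gamma_\kappa<\gamma_\mu}e_\kappa$.

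Let $a$ be a sheet through $o$, and let $b\in\kappa$ be another sheet. Then $1/(y_a-y_b)$ has order $\ge-2$ in $z$. More precisely:

- If $\gamma_\kappa<\gamma_\mu$, its leading term is that of $1/y_a$.
- If $\gamma_\kappa>\gamma_\mu$, its order exceeds $-2$.
- If $\kappa$ passes through $o$, then $y_a$ and $y_b$ have distinct leading terms. This is because $2m+1$ is odd and the tangent slopes $v/u=c_\mu^{2m+1},\,c_\nu^{2m+1}$ differ.

Take $f=z_\mu^i$. On the branches through $o$, the series $A_f$ and $B_f$ start at $z^{i-2}$ and $z^{i-4}$, with coefficients linear in $(e_<,e_\mu,e_\nu)$. On all other branches $df=0$, and $A_f=S_{f\xi}$ is regular by Lemma 5(a). Therefore
$$\Omega(z_\mu,z_\mu^3)=\mathcal Q(e_<,e_\mu,e_\nu),\qquad \mathcal Q(e,0,0)=e^2/c_\mu^2,\tag{13}$$
for a quadratic form $\mathcal Q$ with constant coefficients.

If $\nu$ is absent, we can compute $\mathcal Q$. Put $\omega=\zeta^2$, so that $\zeta=\omega^{m+1}$ and $\zeta^3=\omega^{m+2}$. For $n=2m+1$, identity (9) gives
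$$\sum_{\omega\neq1}\frac{1-\omega^l}{1-\omega}=n-l,\qquad\sum_{\omega\neq1}\frac{1-\omega^l}{(1-\omega)^2}=m-\frac{(l-1)(n+1-l)}2.$$
With $p=e_\mu/(2m+1)$, the leading terms on $C_\mu$ are
$$A_z=-\frac{e_<+mp}{c_\mu}z^{-1},\qquad A_{z^3}=-\frac{e_<+(m-1)p}{c_\mu}z,\qquad B_{z^i}=\frac{e_<-\binom m2p}{c_\mu^2}z^{i-4}\quad(i=1,3).$$
Hence
$$c_\mu^2\,\Omega(z_\mu,z_\mu^3)=(e_<+mp)(e_<+(m-1)p)+2p\Big(e_<-\tbinom m2p\Big)=e_<\,(e_<+e_\mu).\tag{14}$$

### Step 6. $\varphi_m$ vanishes at nodes and tangencies

Let $o\in E_m$ be a node of $C$, or a point where a branch is tangent to $E_m$. We show that $\varphi_m(o)=0$. Step 4 proves this if some branch through $o$ has $s\ge3$. Two branches with $s=2$ cannot meet away from a corner, since both would be tangent to $E$. So three cases remain. In each of them $q'_\mu=0$, and we must show that $\chi_\mu=0$.

*(a) A node $C_\mu\cap C_\nu$ with $s_\nu=1$.* Use (12) with $h^\mu=z^{s_\mu}$, $h^\nu=z$, and all other $\tau$'s zero. At $\tau_\nu=0$,
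$$\xi^\mu=\tau_\mu(h^\mu+\epsilon\theta^\mu)(1-\epsilon\Phi_\mu).$$
Since $h^\mu\Phi_\mu$ is regular on $C_\mu$, we get $\theta^\mu=0$. Likewise $\theta^\nu=0$. The coefficient of $\epsilon\tau_\mu\tau_\nu$ in $\xi^\mu$ is then $h^\mu\Phi_\mu S_{z_\nu}$. It has a pole unless $\chi_\mu=0$.

*(b) A single branch of kind (II) with $s_\mu=2$.* Here $q_\mu=0$. Use $G$ at $t=0$. As in Step 2, $\eta^\mu=\xi^\mu=0$. For $f$ supported on $\mu$, the series $A_f$ equals $f(1-S_\xi)$ on $C_\mu$ and vanishes on the other branches. By Lemma 5(a),
$$S_\xi|_{C_\mu}=\big(\epsilon\chi_\mu+O(\epsilon^2)\big)c_\mu^{-1}z^{-2}+O(z^{-1}).$$
Hence $\Omega(z_\mu,z_\mu^3)\equiv\epsilon^2\chi_\mu^2/c_\mu^2$ modulo $\epsilon^3$, and $\chi_\mu=0$.

*(c) A node at a corner, with $s_\mu=s_\nu=2$.* Use (13), and put $\mathbf n=(0,1,-1)$. By (P2), at $\epsilon=0$ the vector $(e_<,e_\mu,e_\nu)$ equals $N(t)\mathbf n$ for some series $N$. By (11), $N\neq0$. At $t=0$ the same vector equals $\epsilon\mathbf v+O(\epsilon^2)$, where $\mathbf v=(\chi_\mu,0,0)+q_\mu\mathbf n$.

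Formal series in $t$ form an integral domain. Order $\epsilon^0$ of $\Omega=0$ gives $\mathcal Q(\mathbf n)=0$. Order $\epsilon^1$, after cancelling $N(t)$ and setting $t=0$, shows that $\mathbf n$ and $\mathbf v$ are $\mathcal Q$-orthogonal. Order $\epsilon^2$ at $t=0$ gives $\mathcal Q(\mathbf v)=0$. Thus $\chi_\mu^2/c_\mu^2=\mathcal Q(\mathbf v-q_\mu\mathbf n)=0$.

### Step 7. No component of $D_q$ contains a node or is tangent to a branch

Let $E_m\subset D_q$. If $\varphi_m$ is constant, Step 6 proves the claim. Otherwise $E_m$ meets a source $\kappa$, with $r_\kappa=m$. The branch $C_\kappa$ is transversal to $E_m$ and meets no other branch.

Use (12) with all $h^\nu=z$. For $a\in\kappa$, every difference $y_a-y_b$ has order at most $1$ in $z$. So the coefficient of $\epsilon\tau_\kappa$ in $\xi^\kappa$ is $\theta^\kappa$ plus regular terms, and $\theta^\kappa=0$. Consequently
$$\rho_\kappa=\rho_\kappa|_{\tau_\kappa=0}\cdot\big(1-\tau_\kappa(S_{z_\kappa}+\epsilon\psi)\big),\qquad\psi=\frac{q'_\kappa}m\sum_{b\in\kappa}\frac{z_b}{(Y-y_b)^2}.\tag{15}$$

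The order of $\psi$ along $E_l$ is an integer that is at least $l/m-2\min(1,l/m)$. It is therefore nonnegative for $l\ne m$. Summing over roots of unity as in Lemma 5(a) gives
$$(Y\psi)|_{E_m}=\text{(nonzero constant)}\cdot\frac{w}{(w-c_\kappa^m)^2}.\tag{16}$$
Thus $1/\psi$ is a local equation of $E_m$ at every point other than $o_\kappa$. This includes the corners, where $Y=uv$ and (16) has a simple zero.

Let $\mu\ne\kappa$ be a branch meeting $E_m$. The series $\xi^\mu$ depends on $\tau_\kappa$ only through the factor (15), and $S_{z_\kappa}$ is regular on $C_\mu$. So $\psi\cdot\xi^\mu|_{\epsilon=\tau_\kappa=0}$ is regular on $C_\mu$. By (11),
$$C_\mu\cdot E_m+\sum_{\nu\ne\mu}C_\mu\cdot C_\nu\le1.$$
This proves the claim.

### Step 8. There is no triple point

The only remaining way for normal crossings to fail is a single branch $C_\mu$ through $o=E_m\cap E_{m+1}$, transversal to both curves, with both in $D_q$. Then $s_\mu=2$ by (4).

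For $l\in\{m,m+1\}$, let $\ell_l(g)$ be the value at $o$ of $(Yg)|_{E_l}$. By Lemma 5(a) and (14),
$$\ell_m(S_\xi)\,\ell_{m+1}(S_\xi)\equiv0\pmod{\epsilon^3}.$$
By (P2) both factors are divisible by $\epsilon$. So one of them, say $\ell_l(S_\xi)$, vanishes modulo $\epsilon^2$ identically in $t$. By (P2) again, the same holds for $G'$.

Setting $t=0$ gives $\varphi_l(o)=0$. Since $\varphi_l\not\equiv0$, the curve $E_l$ meets a source $\kappa$. Use (12) with $h^\mu=h^\kappa=z$ and only $\tau_\mu,\tau_\kappa$ nonzero. Put $S^\circ=S_\xi|_{\tau_\kappa=0}$. By (15), the coefficient of $\tau_\kappa$ in $S_\xi$ is
$$(1-S^\circ)S_{z_\kappa}+\epsilon\psi-\epsilon\tau_\mu\psi S_{z_\mu}.$$

The functional $\ell_l$ kills the first term, because $\ell_l(S^\circ)=0$ and $S_{z_\kappa}$ is regular at $o$. It kills the second term by (16). It does not kill the third: $(Y\psi)|_{E_l}$ has a simple zero at $o$, while $S_{z_\mu}|_{E_l}$ has a simple pole there by Lemma 5(b). This contradicts $\ell_l(S_\xi)=0$.

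Hence $C+D_q$ has normal crossings, and the Theorem is proved. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 1.* Put $\pi(i)=v_1+\dots+v_{i-1}$. For $f\in\mathcal O$, the coefficient of $Y^{r-i}$ in $PS_f$ has valuation at least $\pi(i)$. Conversely, by nondegeneracy, $P'(y_a)$ has valuation
$$\sum_{b<r}\min(v_a,v_b)\le\pi(i)+(r-i)v_a.$$
So every polynomial satisfying these bounds equals $PS_f$ with $f\in\mathcal O$. This includes $P-Y^r$. By Lemma 3, the $H^\mu_k$ therefore span the same space as the listed modes.

Nondegeneracy gives $\gcd(r_\mu,s_\mu)=1$. The branches with $s_\mu=1$ cross $E$ transversally at distinct points, away from the origins of the charts, and impose no condition. The branches in $\Sigma_m$ pass through the origin of $U_m$. By (4), type $+$ means smooth and transversal to $\{u=0\}$, and type $-$ means smooth and transversal to $\{v=0\}$. Two branches with $s=2$ have distinct tangents by nondegeneracy. The three listed cases are thus exactly the normal crossings configurations. ∎

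*Proof of Corollary 2.* Let $\Sigma_m$ be nonempty. By (2) and the hypothesis on partial sums, $\varphi_m\equiv0$ exactly when no cycle comes after $\Sigma_m$ in the ordering. Likewise $\varphi_{m+1}\equiv0$ exactly when no cycle comes before it.

The cases of Corollary 1 therefore become: $\Sigma_m=\{d\}$, of type $+$; or $\Sigma_m=\{1\}$, of type $-$; or $d=2$ and $\Sigma_m=\{1,2\}$, with one cycle of each type. In the last case cycle $1$ has type $-$ and cycle $2$ has type $+$, because type $-$ gives $\gamma\ge m+\frac12$ and type $+$ gives $\gamma\le m+\frac12$. Together these conditions are (1). ∎
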